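\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\hearts}{\heartsuit}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Rules}{\mathsf R}
\newcommand{\size}{\mathsf{size}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Coalgebraic $\mu$-calculus tableaux without automata]
{\textsc{Exptime} Tableaux for the Coalgebraic $\mu$-Calculus\\ without Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

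\begin{abstract}
We give a short proof of the theorem of C\^irstea, Kupke and Pattinson on
guarded formulas of the coalgebraic $\mu$-calculus: finite tableaux are sound
and complete, satisfiable formulas have models of exponential size, and
satisfiability is in \textsc{Exptime}. The proof needs neither determinisation
of automata nor the theory of parity games. It is organised around one
elimination procedure on sequents with integer ranks. If the root sequent is
always eliminated, Ramsey's theorem yields a finite closed tableau. If it
survives, keeping the lexicographically least survivor of each order type
yields a small model. The same procedure, with bounded ranks, decides
satisfiability.
\end{abstract}

\maketitle

\section{Introduction}

The coalgebraic $\mu$-calculus \cite{CKP} is a common framework for fixpoint
logics over relational, probabilistic, game-based and other kinds of transition
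systems. The main theorem of \cite{CKP} states that a suitable set of tableau
rules for the modalities is all that such a logic needs. A guarded sequent is
then satisfiable iff it has no finite closed tableau, iff the player $\exists$
wins its tableau game. In that case it has a model of exponential size, and
for tractable rules satisfiability is in \textsc{Exptime}.

What makes the theorem difficult is that an infinite branch of a tableau is
judged by all the traces of formulas that run along it. The proof in \cite{CKP}
deals with this by determinising a trace automaton \cite{Safra,Piterman}, which
turns the tableau game into a parity game. It then invokes positional
determinacy and an algorithm for parity games, and translates strategies to
and from a model-checking game whose adequacy is a further theorem.

Here we prove the whole theorem without these tools. Beyond the basic
properties of fixpoints, we use only K\"onig's lemma and the infinite Ramsey
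theorem. We attach natural numbers, called ranks, to the formulas of a sequent,
and require them to decrease as least fixpoints are unfolded. We then
repeatedly eliminate the ranked sequents at which some rule has no surviving
conclusion. Two arguments about the \emph{order} of the ranks do the rest.

Suppose first that the root sequent is eliminated however it is ranked. By
Ramsey's theorem there is an infinite set of ranks on which the eliminating
rule depends only on their order. Sequents together with order types then form
a finite closed tableau (Theorem~\ref{thm:tableau}). Suppose instead that the
root survives. We list the ranks of each survivor in every possible way and
keep the lexicographically least list of each order type. This filtration has
exponential size and creates no bad trace (Theorem~\ref{thm:filtration}), so it
carries a model. It also shows that exponentially large ranks suffice, which
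makes elimination an \textsc{Exptime} algorithm.

\textbf{Related Work.}
The most streamlined proof of the size and complexity bounds that we know is
due to Hausmann and Schr\"oder \cite{HS}; see also \cite{FLV}. It covers
unguarded formulas and needs no rules, but it retains determinisation, a parity
satisfiability game and a model-checking game. For the relational
$\mu$-calculus, the annotated tableaux of \cite{Jung,DKMV} build a
determinisation into the calculus. Bounded ranks underlie the Safraless
procedures of \cite{KV,SF}, where the bound itself is obtained from
determinisation. Kozen \cite{Kozen} proves the finite model property from a
well-quasi-order on ranks, without an exponential bound.

Several of our ingredients are borrowed. Signatures come from \cite{SE}, their
use for both truth and falsity from \cite{NW}, elimination from \cite{Pratt},
and the one-step construction of a coalgebra from \cite{SP,CKP}.
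Theorem~\ref{thm:tableau} adapts the idea of Martin's proof of analytic
determinacy \cite{Martin}, in which a strategy for an auxiliary game with ranks
is made independent of the ranks by passing to indiscernibles. The order types
in that theorem evolve like the levels of reduced split trees and profile
trees \cite{KW,FKVW}. The list update in Theorem~\ref{thm:filtration} is
essentially the bookkeeping of ages in \cite{Piterman,LP}, applied here to
given ranks in order to choose representatives. Splitting cases by the order of
ranks is also known from termination analysis \cite{BenAmram}. Our contribution
is the two arguments just described, which we have not found in the literature,
and the proof that results from them.

\section{The Coalgebraic $\mu$-Calculus}

Let $\Lambda$ be a set of modal operators with finite arities, and let
$\bar\Lambda$ consist of their formal duals. Formulas are given by
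\[
 A,B ::= p \mid \bar p \mid A\lor B \mid A\land B \mid \hearts(A_1,\dots,A_k)
 \mid \mu p.A \mid \nu p.A ,
\]
where $p$ is a variable, $\hearts\in\Lambda\cup\bar\Lambda$, and $\bar p$ does
not occur in the scope of a binder for $p$. The negation $\bar A$ is defined by
De Morgan duality. The \emph{unfolding} of $\eta p.A$, for
$\eta\in\{\mu,\nu\}$, is $A[p:=\eta p.A]$.

We fix a \emph{monotone $\Lambda$-structure}. This is a set functor $T$ with,
for each $k$-ary $\hearts\in\Lambda$, monotone maps
$\sem\hearts:\Pow(X)^k\to\Pow(TX)$ natural in $X$. Duals are interpreted by
$\sem{\bar\hearts}(U_1,\dots,U_k)=
TX\setminus\sem\hearts(X\setminus U_1,\dots,X\setminus U_k)$.
A \emph{model} $(X,\gamma,h)$ consists of a map $\gamma:X\to TX$ and a
valuation $h$ of the variables in $\Pow(X)$. The truth set $\sem A\subseteq X$
is defined as usual for literals, $\land$, $\lor$, $\mu$ and $\nu$, and by
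\[
 \sem{\hearts(A_1,\dots,A_k)}=
 \gamma^{-1}\bigl(\sem\hearts(\sem{A_1},\dots,\sem{A_k})\bigr).
\]
We write $x\models A$ for $x\in\sem A$. Negation denotes complement and
commutes with unfolding. A set of formulas is \emph{satisfiable} if all its
members hold at one state of some model.

Throughout, $\Gamma$ is a finite set of formulas that is \emph{clean} (no
variable is bound twice, or is both free and bound) and \emph{guarded} (a
modality separates each bound occurrence of a variable from its binder). List
its fixpoint subformulas as $\eta_1z_1.B_1,\dots,\eta_dz_d.B_d$, with each one
preceding those nested inside it. For a subformula $B$ of $\Gamma$, let $B^*$
result from replacing the free occurrences of each $z_j$ by
\[
 F_j:=(\eta_jz_j.B_j)^* .
\]
This is a recursion on $j$, since $z_i$ can be free in $\eta_jz_j.B_j$ only if
$i<j$. The \emph{closure} $\Cl$ is the set of all $B^*$, and we put $n=|\Cl|$.
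The closure contains $\Gamma$, its fixpoint formulas are $F_1,\dots,F_d$, and
the unfolding of $F_j$ is $B_j^*$.

\begin{defi}
The \emph{successors} of a conjunction, disjunction or modal formula in $\Cl$
are its arguments. The only successor of $F_j$ is $B_j^*$. An infinite sequence
in $\Cl$ is \emph{bad} if some $F_j$ occurs in it infinitely often, and
$\eta_j=\mu$ for the least such $j$.
\end{defi}

\section{Signatures}

The following lemma contains all that we need about the semantics of
fixpoints. It will be applied once to $\Gamma$ and once to the set
$\bar\Gamma$ of its negations.

\begin{lem}\label{lem:sig}
In every model $(X,\gamma,h)$ there is a relation $\leadsto$ on the pairs
$(A,x)\in\Cl\times X$ with $x\models A$, such that $(A,x)\leadsto(B,y)$ only if
$B$ is a successor of $A$, and the following hold for all these pairs.
\begin{enumerate}[\rm(a)]
\item If $A$ is a conjunction or a fixpoint formula, then $(A,x)\leadsto(B,x)$
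for every successor $B$. If $A$ is a disjunction, this holds for some
successor $B$.
\item If $A=\hearts(A_1,\dots,A_k)$ and
$U_j=\{y\mid (A,x)\leadsto(A_j,y)\}$, then
$\gamma(x)\in\sem\hearts(U_1,\dots,U_k)$.
\item The formulas on an infinite $\leadsto$-chain never form a bad sequence.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an ordinal $\kappa$ at which the approximants
$f^\xi=\bigcup_{\zeta<\xi}f(f^\zeta)$ of every monotone map $f$ on $\Pow(X)$
have reached the least fixpoint. For a tuple
$\alpha=(\alpha_1,\dots,\alpha_d)$ of ordinals $\leq\kappa$, define a valuation
$h_\alpha$ by changing $h$ at $z_1,\dots,z_d$ in turn. Let $f_{\alpha,j}(U)$ be
the truth set of $B_j$ when $z_j$ denotes $U$ and the earlier variables are
interpreted by $h_\alpha$. This map depends only on
$\alpha_1,\dots,\alpha_{j-1}$. Let $h_\alpha(z_j)$ be its $\alpha_j$-th
approximant if $\eta_j=\mu$, and its greatest fixpoint if $\eta_j=\nu$.

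For $A\in\Cl$, define $\sem A_\alpha$ by $\sem{F_j}_\alpha=h_\alpha(z_j)$ and
the usual clauses for literals, $\land$, $\lor$ and modalities. By monotonicity
and induction on $j$ we have $h_\alpha(z_j)\subseteq\sem{F_j}$, with equality
for $\alpha=(\kappa,\dots,\kappa)$. Hence
$\sem A=\bigcup_\alpha\sem A_\alpha$. For $x\models A$, let $\sig(A,x)$ be the
lexicographically least $\alpha$ with $x\in\sem A_\alpha$.

Put $(A,x)\leadsto(B,y)$ if $B$ is a successor of $A$, both pairs are true, and
$\sig(B,y)\lex\sig(A,x)$, with one modification: for $A=F_j$ we compare only
the first $j$ entries, and we require strict inequality if $\eta_j=\mu$.

If $A$ is not a fixpoint formula, then (a) and (b) follow from the clauses for
$\sem A_\alpha$ with $\alpha=\sig(A,x)$, using monotonicity for (b). Now let
$A=F_j$. If $\beta_i=\kappa$ for all $i>j$, then under $h_\beta$ each fixpoint
subformula $\eta_iz_i.B_i$ of $B_j$ has truth set $h_\beta(z_i)$. Therefore
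$\sem{B_j^*}_\beta=f_{\beta,j}(h_\beta(z_j))$. So $x\in\sem{F_j}_\alpha$
implies $x\in\sem{B_j^*}_\beta$ for some
\[
 \beta=(\alpha_1,\dots,\alpha_{j-1},\beta_j,\kappa,\dots,\kappa),
\]
with $\beta_j=\alpha_j$ if $\eta_j=\nu$ and $\beta_j<\alpha_j$ if $\eta_j=\mu$.
This proves (a).

For (c), suppose that a chain is bad, with least recurring index $j$. From some
point on, the tuple of the first $j$ entries of the signature never increases,
and it decreases infinitely often. This is impossible.
\end{proof}

\section{Tableaux for the Coalgebraic $\mu$-Calculus}

We recall the assumptions of \cite{CKP} on the modal rules.

\begin{defi}\label{def:rules}
A \emph{monotone one-step rule} $\Gamma_0/\Gamma_1\dots\Gamma_l$ has as premise
a finite set $\Gamma_0$ of formulas $\hearts(p_1,\dots,p_k)$ in which no
variable occurs twice. Its conclusions are distinct sets of variables of
$\Gamma_0$. A substitution is \emph{non-identifying} for the rule if it is
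injective on the formulas of $\Gamma_0$.

Given a valuation $\tau$ in $\Pow(X)$, a set of variables denotes the
intersection of their values in $X$. A finite set $\Theta$ of formulas
$\hearts(p_1,\dots,p_k)$ denotes the intersection $\sem\Theta_\tau\subseteq TX$
of the sets $\sem\hearts(\tau(p_1),\dots,\tau(p_k))$.

A set $\Rules$ of rules is \emph{one-step sound and complete} if, for all
$\Theta$, $X$ and $\tau$, we have $\sem\Theta_\tau\neq\emptyset$ iff every rule
in $\Rules$ and renaming $\sigma$ with $\Gamma_0\sigma\subseteq\Theta$ have
some $i\geq1$ with $\sem{\Gamma_i\sigma}_\tau\neq\emptyset$.

It is \emph{contraction closed} if for every rule in $\Rules$ and renaming
$\sigma$ there are a rule $\Gamma'_0/\Gamma'_1\dots\Gamma'_{l'}$ in $\Rules$
and a non-identifying renaming $\sigma'$ such that
$\Gamma_0'\sigma'\subseteq\Gamma_0\sigma$ and each conclusion
$\Gamma'_j\sigma'$ contains some conclusion $\Gamma_i\sigma$.
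\end{defi}

We fix a set $\Rules$ with these properties. A \emph{sequent} is a subset
$\Delta$ of $\Cl$. Using a fresh variable for each argument position of each
modal formula, we put
\[
 \Theta_\Delta=\{\hearts(p_{A,1},\dots,p_{A,k})\mid
 A=\hearts(A_1,\dots,A_k)\in\Delta\}.
\]
It is convenient to describe a rule application by its trace relations, one
for each conclusion. We write $\Diag$ for the identity relation on a set.

\begin{defi}
A \emph{move} at $\Delta$ is a set of \emph{steps}
$t\subseteq\Delta\times\Cl$, of one of the following kinds. The
\emph{conclusion} of a step $t$ is its range $\ran(t)$.
\begin{itemize}
\item \emph{Axiom.} If $A,\bar A\in\Delta$ for some $A$, there is a move with
no steps.
\item \emph{Conjunction, fixpoint.} Each such $A\in\Delta$ gives a move with
the single step
$\{(A,B)\mid B\text{ a successor of }A\}\cup\Diag(\Delta\setminus\{A\})$.
\item \emph{Disjunction.} Each such $A\in\Delta$ gives a move with the step
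$\{(A,B)\}\cup\Diag(\Delta\setminus\{A\})$ for each disjunct $B$.
\item \emph{Modal.} Each rule $\Gamma_0/\Gamma_1\dots\Gamma_l$ in $\Rules$ and
non-identifying renaming $\sigma$ with $\Gamma_0\sigma\subseteq\Theta_\Delta$
give a move with the steps
$t_i=\{(A,A_j)\mid p_{A,j}\in\Gamma_i\sigma\}$ for $1\leq i\leq l$.
\end{itemize}
Pairs in the $\Diag$ part of a step are called \emph{idle}.
\end{defi}

There are finitely many moves, since each is a set of relations on $\Cl$. As no
variable occurs twice in a premise, a match of a rule to $\Delta$ factors
uniquely through $\Theta_\Delta$. So the modal moves are exactly the modal rule
applications of \cite{CKP}. The assumptions on $\Rules$ enter only through the
following immediate consequence:
\begin{equation}\label{eq:onestep}
 \sem{\Theta_\Delta}_\tau\neq\emptyset
 \iff
 \text{each modal move at $\Delta$ has an $i$ with }
 \sem{\Gamma_i\sigma}_\tau\neq\emptyset .
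\end{equation}

\begin{defi}
A \emph{branch} from $\Delta_0$ is a sequence $t_0t_1\dots$ in which $t_s$ is a
step of a move at $\Delta_s$, and $\Delta_{s+1}=\ran(t_s)$. A \emph{trace} on
it is a sequence of formulas with $(A_s,A_{s+1})\in t_s$. A branch is
\emph{bad} if it carries a bad trace.

A \emph{tableau} is a finite rooted graph whose nodes are labelled by sequents,
with $\Gamma$ at the root. Each node whose label admits a move carries one such
move, and for each step $t$ of that move it has one edge, labelled $t$, to a
node labelled $\ran(t)$. The tableau is \emph{closed} if every node carries a
move and every infinite path from the root is a bad branch.

The \emph{tableau game} starts at $\Gamma$. In each round $\forall$ picks a
move at the current sequent, $\exists$ picks one of its steps $t$, and play
continues at $\ran(t)$. A player who has no available choice loses. An infinite
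play is won by $\exists$ iff it is not bad.
\end{defi}

\begin{rem}
These are the notions of \cite{CKP}, with the following conventions.
\begin{enumerate}[(i)]
\item The game of \cite{CKP} also records the state of a deterministic
automaton that accepts the branches that are not bad. This state is a function
of the history, so it does not affect who wins.
\item The closure of \cite{CKP} contains ours, so our bounds in terms of $n$
imply the bounds stated there.
\item Badness is defined there by priorities, odd for $\mu$ and even for $\nu$,
that respect the nesting of fixpoints. Numbering the $F_j$ by decreasing
priority gives our definition. Nesting must be read in $\Gamma$, because
unfolding can place an outer fixpoint formula inside an inner one.
\item We label edges by steps, so that conclusions which happen to be equal as
sequents keep their own successors.
\item The printed definition of contraction closure in \cite{CKP} has the
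quantifiers over $i$ and $j$ interchanged. Ours is the form that the model
construction there uses.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:guard}
Every infinite branch has infinitely many modal steps.
\end{lem}

\begin{proof}
Count the occurrences of $\land,\lor,\mu,\nu$ in a sequent that are not in the
scope of a modality. Every non-modal step lowers this number. For an unfolding,
this holds because $\Gamma$ is guarded.
\end{proof}

In particular, deleting the idle repetitions from an infinite trace leaves an
infinite sequence with the same recurring formulas.

\begin{prop}\label{prop:sound}
If $\Gamma$ is satisfiable, then $\exists$ has a winning strategy in the
tableau game. If she has one, then there is no closed tableau.
\end{prop}

\begin{proof}
Take a model of $\Gamma$ and the relation $\leadsto$ of Lemma~\ref{lem:sig}.
Player $\exists$ maintains a state $x$ that satisfies the current sequent
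$\Delta$, so no axiom applies. She answers a conjunction, disjunction or
fixpoint move according to (a), and keeps $x$. For a modal move, put
$\tau(p_{A,j})=\{y\mid(A,x)\leadsto(A_j,y)\}$. Then
$\gamma(x)\in\sem{\Theta_\Delta}_\tau$ by (b). By \eqref{eq:onestep} she can
choose a step $t_i$ and a new state $y\in\sem{\Gamma_i\sigma}_\tau$. In every
case, each non-idle pair in her step follows $\leadsto$. So the new state
satisfies the conclusion, and by (c) no trace is bad.

A closed tableau gives $\forall$ a winning strategy, namely to play the moves
that its nodes carry. The two players cannot both have one.
\end{proof}

\section{Ranks and Elimination}

We first replace badness by a condition that can be checked by counting. The
set of \emph{marks} is
\[
 Q=\{\star\}\cup\{(A,j)\mid A\in\Cl,\ \eta_j=\mu\},
 \qquad m:=|Q|\leq n^2+1 .
\]
The marks $(F_j,j)$ are \emph{critical}. We put $c(q)=1$ if $q$ is critical,
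and $c(q)=0$ otherwise. A step $t$ induces the following arrows:
\[
 \star\to_t q\ \text{ for all } q\in Q,\qquad
 (A,j)\to_t(B,j)\ \text{ if }(A,B)\in t\text{ and }
 A\notin\{F_1,\dots,F_{j-1}\}.
\]
A \emph{thread} on a branch $t_0t_1\dots$ is a finite or infinite sequence of
marks with $q_s\to_{t_s}q_{s+1}$. It is \emph{bad} if it is critical infinitely
often.

\begin{lem}\label{lem:threads}
A branch is bad iff it carries a bad thread.
\end{lem}

\begin{proof}
Given a bad trace with least recurring index $j$, wait at $\star$ until
$F_1,\dots,F_{j-1}$ have ceased to occur, and then follow the marks $(A_s,j)$.
Conversely, a bad thread gives a bad trace on a final segment of the branch.
This trace extends backwards, as each sequent is the range of the preceding
step.
\end{proof}

\begin{defi}
A \emph{ranking} is a map $r:Q\to\Nat$. We write $r\rhd_t r'$ if
$r'(q')\leq r(q)$ for every arrow $q\to_tq'$, with strict inequality when $q$
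is critical.

Put $E_0=\emptyset$. Let $E_{k+1}$ consist of the pairs $(\Delta,r)$ for which
there is a move at $\Delta$ such that $(\ran(t),r')\in E_k$ for all its steps
$t$ and all rankings $r'$ with $r\rhd_tr'$. The sets $E_k$ increase with $k$.
The \emph{height} $\hgt(\Delta,r)$ is the least $k$ with $(\Delta,r)\in E_k$.
If there is no such $k$, the height is $\infty$ and the pair \emph{survives}.
\end{defi}

We record two properties.
\begin{enumerate}[(E1)]
\item If $r\leq\tilde r$ pointwise, then
$\hgt(\Delta,r)\leq\hgt(\Delta,\tilde r)$. Indeed, $r\rhd_tr'$ implies
$\tilde r\rhd_tr'$.
\item If $(\Delta,r)$ survives, then every move at $\Delta$ has a step $t$ and
a ranking $r'$ such that $r\rhd_tr'$ and $(\ran(t),r')$ survives. Indeed, all
values of such an $r'$ are at most $r(\star)$, so there are only finitely many
candidates, and they cannot all have finite height.
\end{enumerate}

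We use Ramsey's theorem \cite{Ramsey} in its infinite form: if the $k$-element
subsets of an infinite set are finitely coloured, then some infinite subset has
all its $k$-element subsets of one colour. The \emph{type} of a map
$r:Q\to\mathbb R$ is the preorder $\{(q,q')\mid r(q)\leq r(q')\}$. There are at
most $m^m$ types.

\begin{thm}\label{thm:tableau}
If no pair $(\Gamma,r)$ survives, then there is a closed tableau with at most
$2^nm^m$ nodes.
\end{thm}

\begin{proof}
\emph{Nodes.} Colour each pair $(\Delta,r)$ of finite height $k$ by a move that
puts it into $E_k$, and give the survivors one extra colour. The rankings of a
fixed type with $l$ classes correspond to the $l$-element subsets of $\Nat$.
Applying Ramsey's theorem once for each sequent and type, we obtain an infinite
$H\subseteq\Nat$ such that, for $r:Q\to H$, the colour of $(\Delta,r)$ depends
only on $\Delta$ and the type $\theta$ of $r$. The nodes are the pairs
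$(\Delta,\theta)$ whose colour is a move. Such a node is labelled $\Delta$ and
carries that move. The root is $\Gamma$ with the type of the constant maps.

We also use $\rhd_t$ for real-valued maps. Any finitely many such maps can be
\emph{moved into $H$} by applying one strictly increasing function to their
values. This preserves types, $\rhd_t$ and the pointwise order.

\emph{Edges.} Let $r:Q\to\mathbb R$ have type $\theta$, and let
$\varepsilon>0$ be smaller than the distance between any two distinct values of
$r$. Put
\[
 r^{t,\varepsilon}(q')=\min\{r(q)-\varepsilon c(q)\mid q\to_tq'\}.
\]
The minimum exists because $\star\to_tq'$, and we have
$r\rhd_tr^{t,\varepsilon}$. The numbers $r(q)-\varepsilon c(q)$ are ordered as
the pairs $(r(q),-c(q))$ are ordered lexicographically. So the type $\theta^t$
of $r^{t,\varepsilon}$ depends only on $\theta$ and $t$.

For each step $t$ of the move at a node $(\Delta,\theta)$, we draw an edge to
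$(\ran(t),\theta^t)$. By the choice of that move,
\begin{equation}\label{eq:drop}
 \hgt(\ran(t),r')<\hgt(\Delta,r)<\infty
 \quad\text{if $r:Q\to H$ has type $\theta$ and $r\rhd_tr'$.}
\end{equation}
Applying this to a pair $r,r^{t,\varepsilon}$ moved into $H$ shows that the
target of the edge is a node. So we have a tableau in which every node carries
a move.

\emph{Closedness.} Take an infinite path from the root, with nodes
$(\Delta_s,\theta_s)$ and steps $t_s$. Put $r_0=0$ and
$r_{s+1}=r_s^{t_s,\varepsilon_s}$, where $\varepsilon_s=2^{-s-1}$. The values
of $r_s$ are multiples of $2^{-s}$, so $\varepsilon_s$ is small enough and
$r_s$ has type $\theta_s$. Define the \emph{weight} of a finite thread
$q_0\dots q_s$ to be $\sum_{i<s}c(q_i)2^{-i-1}$. By induction on $s$, each
number $-r_s(q)$ is the weight of a thread $q_0\dots q_s$ ending in $q$.

There are no times $s<u$ with $\Delta_s=\Delta_u$ and $r_s\leq r_u$. Otherwise,
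move $r_s,\dots,r_u$ into $H$. Then \eqref{eq:drop} gives
$\hgt(\Delta_u,r_u)<\hgt(\Delta_s,r_s)$, contradicting (E1).

Now take infinitely many times with the same sequent, and colour each pair
$s<u$ of them by a mark $q$ with $r_u(q)<r_s(q)$. By Ramsey's theorem, one mark
serves for all pairs from an infinite set of times. This yields finite threads
$\pi_0,\pi_1,\dots$ of strictly increasing lengths and weights. By K\"onig's
lemma there is an infinite thread $\pi$, each finite prefix of which is a
prefix of infinitely many $\pi_i$.

Suppose that $\pi$ is critical only finitely often, and let $w$ be the common
weight of its sufficiently long prefixes. For each large $l$, infinitely many
$\pi_i$ have weight in $[w,w+2^{-l}]$. This is impossible for a strictly
increasing sequence: once it has reached $w$, it exceeds and stays above
$w+\delta$ for some $\delta>0$. So $\pi$ is bad, and the path is bad by
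Lemma~\ref{lem:threads}.
\end{proof}

\section{Small Models}

We now turn to the case where the root survives. We extract a small graph from
the survivors, and then equip it with a coalgebra structure.

\begin{defi}
A \emph{pre-model} is a finite graph whose vertices $v$ are labelled by
sequents $\ell(v)$, one of them by $\Gamma$, such that:
\begin{itemize}
\item each edge $v\to w$ is labelled by a step $t$ of a move at $\ell(v)$, and
$\ell(w)=\ran(t)$;
\item every move at $\ell(v)$ has a step that labels an edge from $v$;
\item no infinite path is a bad branch.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:filtration}
If some pair $(\Gamma,r)$ survives, then there is a pre-model with at most
$K:=2^nm^mm!$ vertices.
\end{thm}

\begin{proof}
\emph{Vertices.} A \emph{record} is a triple $(\Delta,r,a)$ where $(\Delta,r)$
survives and $a=(a_1,\dots,a_k)$ lists the values of $r$ without repetition, in
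any order. Two records are \emph{similar} if they have the same sequent and an
increasing bijection between their sets of values carries the ranking and the
list of one to those of the other. A similarity class is determined by
$\Delta$, by the position of each $r(q)$ in $a$, and by the relative order of
the entries of $a$. So there are at most $K$ classes. From each class we keep
the record with the lexicographically least list, and label it by its sequent.

\emph{Edges.} Given a vertex $(\Delta,r,a)$ and a move at $\Delta$, choose $t$
and $r'$ by (E2). Let $\lfloor b\rfloor$ be the largest value of $r'$ that is
at most $b$, if there is one. Write down
$\lfloor a_1\rfloor,\dots,\lfloor a_k\rfloor$ followed by all values of $r'$,
and delete undefined entries and repetitions of earlier entries. The resulting
list $a'$ makes $(\ran(t),r',a')$ a record. We draw an edge labelled $t$ to the
vertex $(\ran(t),r'',a'')$ that is similar to it, say via the bijection
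$\iota$.

The partial map $\varphi(b)=\iota(\lfloor b\rfloor)$ sends entries of $a$ to
entries of $a''$. Writing $a|l$ for the first $l$ entries of $a$, we have:
\begin{enumerate}[(i)]
\item If $q\to_tq'$ and $r(q)\leq b$, then $\varphi(b)$ is defined and
$r''(q')\leq\varphi(b)$. This holds because $r'(q')\leq b$.
\item If $\varphi(a_l)=a''_{l'}$, then $l'\leq l$. If $l'=l$, then none of the
first $l$ entries was deleted, so $a'_i=\lfloor a_i\rfloor\leq a_i$ for
$i\leq l$. By the minimality of $a''$ we then get $a''|l\lex a'|l\lex a|l$.
\end{enumerate}

\emph{No path is bad.} Suppose that an infinite path, with vertices
$(\Delta_s,r_s,a^s)$ and maps $\varphi_s$, carries a bad thread $q_0q_1\dots$.
Call a position $l$ \emph{stable} if $\varphi_s(a^s_l)=a^{s+1}_l$ for all large
$s$. For stable $l$, the tuples $a^s|l$ eventually form a lexicographically
non-increasing sequence by (ii). So they become constant, and from then on both
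inequalities in (ii) are equalities. Thus $a_l^s$ is eventually a constant that
is fixed by both $\lfloor\cdot\rfloor$ and $\iota$. Let $S$ be the finite set
of these constants. After discarding an initial segment of the path, we may
assume that both maps fix all members of $S$ at every edge.

Let $b\in S$. Since $\iota$ is strictly increasing and fixes $b$, the
inequality $r_s(q_s)\leq b$ implies $r_{s+1}(q_{s+1})\leq b$. The latter is
strict if the former is, or if $q_s$ is critical. The thread is critical
infinitely often. So after discarding another initial segment, each $b\in S$ is
either strictly above $r_s(q_s)$ for all $s$, or strictly below it for all $s$.

Now put $e_0=r_0(q_0)$ and $e_{s+1}=\varphi_s(e_s)$. By (i), every $e_s$ is
defined and $e_s\geq r_s(q_s)$. So the members of $S$ below the thread stay
below $e_s$. A member $b$ above the thread stays above $e_s$, because $e_s<b$
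implies $\iota(\lfloor e_s\rfloor)<\iota(b)=b$. Hence $e_s$ is never in $S$.

On the other hand, the position of $e_s$ in $a^s$ never increases, by (ii). It
is therefore eventually constant, and its final value is a stable position. So
$e_s\in S$ for large $s$, a contradiction. By Lemma~\ref{lem:threads}, no path
is bad.
\end{proof}

\begin{prop}\label{prop:model}
The vertex set $X$ of a pre-model carries a model in which every vertex $v$
satisfies $\ell(v)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:guard} we can fix, for each $v$, a path of non-modal steps to
a vertex $\hat v$ whose label contains only literals and modal formulas. Put
$h(p)=\{v\mid p\in\ell(\hat v)\}$. No axiom applies at any vertex, since an
axiom has no steps. Hence all literals in $\ell(\hat v)$ are true at $v$.

For $A=\hearts(A_1,\dots,A_k)\in\ell(\hat v)$, let $\tau_v(p_{A,j})$ be the set
of all $w$ such that some edge $\hat v\to w$ has a label containing $(A,A_j)$.
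Every modal move at $\ell(\hat v)$ has a step $t_i$ that labels an edge
$\hat v\to w$, and then $w\in\sem{\Gamma_i\sigma}_{\tau_v}$. By
\eqref{eq:onestep} we can choose
$\gamma(v)\in\sem{\Theta_{\ell(\hat v)}}_{\tau_v}$. This defines the model.

Suppose that some $A\in\ell(v)$ is false at $v$. Apply Lemma~\ref{lem:sig} to
$\bar\Gamma$, whose closure consists of the negations of the formulas in $\Cl$.
We build a trace from $A$ whose negations follow $\leadsto$, starting at
$(\bar A,v)$.

First follow the fixed path from $v$ to $\hat v$, keeping the state $v$. When a
step decomposes the current formula, (a) lets us continue. If that formula is a
conjunction, the step offers both conjuncts and $\leadsto$ allows one of them.
Otherwise, $\leadsto$ allows whichever successor the step offers.

We arrive at a formula $B\in\ell(\hat v)$ that is false at $v$. It is not a
literal, so $B=\hearts(C_1,\dots,C_k)$. Put
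$U_j=\{w\mid(\bar B,v)\leadsto(\bar{C_j},w)\}$. By (b) and the choice of
$\gamma(v)$,
\[
 \gamma(v)\notin\sem\hearts(X\setminus U_1,\dots,X\setminus U_k),
 \qquad
 \gamma(v)\in\sem\hearts(\tau_v(p_{B,1}),\dots,\tau_v(p_{B,k})).
\]
By monotonicity there are $j$ and $w\in U_j\cap\tau_v(p_{B,j})$. We extend the
trace to $C_j\in\ell(w)$ along the corresponding edge $\hat v\to w$, and repeat
the construction from $(\bar{C_j},w)$.

The result is an infinite path with a trace whose negations, apart from idle
repetitions, form an infinite $\leadsto$-chain. Some $F_j$ recurs on this
trace, as all other formulas have only shorter successors. For the least such
$j$, the formula $\bar{F_j}$ is a greatest fixpoint by (c). So $\eta_j=\mu$ and
the trace is bad, contrary to the definition of a pre-model.
\end{proof}

We can now close the cycle of implications.

\begin{thm}\label{thm:main}
Let $T$ be a monotone $\Lambda$-structure, and let $\Rules$ be one-step sound,
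one-step complete and contraction closed. For a clean and guarded $\Gamma$, the
following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\Gamma$ is satisfiable;
\item $\exists$ has a winning strategy in the tableau game;
\item $\Gamma$ has no closed tableau;
\item some pair $(\Gamma,r)$ survives;
\item $\Gamma$ has a pre-model with at most $K$ vertices;
\item $\Gamma$ is satisfiable in a model with at most $K=2^{O(n^2\log n)}$
states.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:sound} gives (1)$\Rightarrow$(2)$\Rightarrow$(3). The
next three implications are Theorem~\ref{thm:tableau},
Theorem~\ref{thm:filtration} and Proposition~\ref{prop:model}. Finally,
(6)$\Rightarrow$(1) is trivial.
\end{proof}

\section{Complexity}

To turn elimination into an algorithm, we need a bound on the ranks and a way
to list the moves. The size of a formula is its length, where each modal
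operator counts with the length of its representation. Thus
$n\leq\size(\Gamma)$.

\begin{lem}\label{lem:bound}
If $\Gamma$ is satisfiable, then $(\Gamma,r)$ survives for some ranking with
all values at most $N:=mK$.
\end{lem}

\begin{proof}
Take a pre-model with at most $K$ vertices. Let $r_v(q)$ be the supremum of
$c(q_0)+\dots+c(q_{s-1})$ over all finite threads $q_0\dots q_s$ with $q_0=q$
on paths from $v$. If such a sum exceeded $mK$, the thread would visit the same
critical mark at the same vertex twice. Repeating this cycle would give a bad
thread. So $r_v(q)\leq N$. For an edge $v\to w$ labelled $t$ we have
$r_v\rhd_tr_w$, by prefixing threads. Every move at $\ell(v)$ contributes such
an edge, so by induction on $k$ no pair $(\ell(v),r_v)$ lies in $E_k$.
\end{proof}

\begin{defi}[\cite{CKP}]
The set $\Rules$ is \emph{exponentially tractable} if each rule with a
non-identifying substitution $\sigma$ has a code of length polynomial in
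$\size(\Gamma_0\sigma)$, such that two questions are decidable in exponential
time: whether a string codes an instance with $\Gamma_0\sigma$ contained in a
given set of formulas, and whether a given set is the $i$-th conclusion of
that instance, for a given $i$.
\end{defi}

\begin{thm}\label{thm:exptime}
Under the assumptions of Theorem~\ref{thm:main}, let $\Rules$ be exponentially
tractable. Then satisfiability of guarded formulas, and the winner of the
tableau game of a clean and guarded $\Gamma$, are decidable in
\textsc{Exptime}.
\end{thm}

\begin{proof}
Renaming bound variables makes the input clean. The formulas in $\Cl$ have size
at most $\size(\Gamma)^{d+1}$, so we can compute $\Cl$, its successor relation
and the non-modal moves in exponential time.

For each of the $2^n$ sequents $\Delta$, the set $\Theta_\Delta$ has polynomial
size. We run through all strings up to the polynomial bound and keep the codes
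of instances that match $\Theta_\Delta$. Each has at most exponentially many
conclusions, since these are distinct sets of variables $p_{A,j}$. We find them
by testing every such set against every index. The conclusions determine the
steps, so this lists all modal moves in exponential time.

There are $2^n(N+1)^m=2^{O(n^4\log n)}$ pairs $(\Delta,r)$ with all ranks at
most $N$. If $r$ is bounded by $N$ and $r\rhd_tr'$, then $r'$ is also bounded
by $N$, because of the arrows from $\star$. So we can compute the restrictions
of $E_0\subseteq E_1\subseteq\cdots$ to these pairs until they stabilise. This
takes time polynomial in the number of pairs and the length of the list of
moves. We accept iff some $(\Gamma,r)$ remains, which is correct by
Lemma~\ref{lem:bound} and Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

We have derived tableau completeness, the small model property and the
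\textsc{Exptime} bound of \cite{CKP} from a single elimination procedure. The
work usually done by determinisation and parity games is done by
Theorems~\ref{thm:tableau} and~\ref{thm:filtration}, whose proofs refer only to
finitely many marks and the arrows between them. Ramsey's theorem is used only
in the correctness argument and has no influence on the bounds.

We have not tried to optimise the polynomial in the exponent of the running
time. As in \cite{CKP}, the result concerns guarded formulas, and applying it
to a particular logic requires a one-step complete set of rules. For unguarded
formulas, and for logics such as the graded $\mu$-calculus where the rules
proposed earlier have turned out to be incomplete, we refer to \cite{HS}.

\begin{thebibliography}{99}

\bibitem{BenAmram} A.~M. Ben-Amram. Size-change termination, monotonicity
constraints and ranking functions. \emph{Log. Methods Comput. Sci.} 6(3), 2010.

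\bibitem{CKP} C.~C\^irstea, C.~Kupke and D.~Pattinson. \textsc{Exptime}
tableaux for the coalgebraic $\mu$-calculus. \emph{Log. Methods Comput. Sci.}
7(3:03), 2011. arXiv:1105.2246.

\bibitem{DKMV} M.~Dekker, J.~Kloibhofer, J.~Marti and Y.~Venema. Proof systems
for the modal $\mu$-calculus obtained by determinizing automata. In
\emph{TABLEAUX}, 2023.

\bibitem{FKVW} S.~Fogarty, O.~Kupferman, M.~Y. Vardi and T.~Wilke. Profile
trees for B\"uchi word automata, with application to determinization.
arXiv:1307.4471, 2013.

\bibitem{FLV} G.~Fontaine, R.~Leal and Y.~Venema. Automata for coalgebras: an
approach using predicate liftings. In \emph{ICALP}, 2010.

\bibitem{HS} D.~Hausmann and L.~Schr\"oder. Coalgebraic satisfiability checking
for arithmetic $\mu$-calculi. \emph{Log. Methods Comput. Sci.} 20(3:9), 2024.
arXiv:2212.11055.

\bibitem{Jung} N.~Jungteerapanich. A tableau system for the modal
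$\mu$-calculus. In \emph{TABLEAUX}, 2009.

\bibitem{KW} D.~K\"ahler and T.~Wilke. Complementation, disambiguation, and
determinization of B\"uchi automata unified. In \emph{ICALP}, 2008.

\bibitem{Kozen} D.~Kozen. A finite model theorem for the propositional
$\mu$-calculus. \emph{Studia Logica} 47, 1988.

\bibitem{KV} O.~Kupferman and M.~Y. Vardi. Safraless decision procedures. In
\emph{FOCS}, 2005.

\bibitem{LP} C.~L\"oding and A.~Pirogov. Determinization of B\"uchi automata:
unifying the approaches of Safra and Muller--Schupp. In \emph{ICALP}, 2019.
arXiv:1902.02139.

\bibitem{Martin} D.~A. Martin. Measurable cardinals and analytic games.
\emph{Fund. Math.} 66, 1970.

\bibitem{NW} D.~Niwi\'nski and I.~Walukiewicz. Games for the $\mu$-calculus.
\emph{Theoret. Comput. Sci.} 163, 1996.

\bibitem{Piterman} N.~Piterman. From nondeterministic B\"uchi and Streett
automata to deterministic parity automata. \emph{Log. Methods Comput. Sci.}
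3(3), 2007.

\bibitem{Pratt} V.~R. Pratt. Models of program logics. In \emph{FOCS}, 1979.

\bibitem{Ramsey} F.~P. Ramsey. On a problem of formal logic. \emph{Proc. London
Math. Soc.} 30, 1930.

\bibitem{Safra} S.~Safra. On the complexity of $\omega$-automata. In
\emph{FOCS}, 1988.

\bibitem{SF} S.~Schewe and B.~Finkbeiner. Bounded synthesis. In \emph{ATVA},
2007.

\bibitem{SP} L.~Schr\"oder and D.~Pattinson. PSPACE bounds for rank-1 modal
logics. \emph{ACM Trans. Comput. Log.} 10(2), 2009.

\bibitem{SE} R.~S. Streett and E.~A. Emerson. An automata theoretic decision
procedure for the propositional mu-calculus. \emph{Inform. and Comput.} 81,
1989.

\end{thebibliography}

\end{document}
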